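\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Transcendence Measures for the Series of Liouville's Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11J61, 11B85; Secondary 11N64}
\keywords{automatic sequences, transcendence measures, Mahler equations, multiplicative functions}

\begin{abstract}
Coons proved that Liouville's function $\lambda$ is not automatic, so that $F=\sum\lambda(n)X^n$ is transcendental over $\FF_p(X)$ for odd primes $p$. We prove a transcendence measure. If $P\in\FF_p[X,Y]$ is nonzero, of degree at most $h$ in $X$ and $d$ in $Y$, then $P(X,F)$ vanishes at $0$ to order $O_p(hd^2+h\log^9 2h)$. The dependence on $h$ is optimal apart from the logarithm. This bound uses the recent zero--free half--plane for Dirichlet $L$--functions; without it we obtain $O_{p,\varepsilon}(hd^2+h^{5/4+\varepsilon})$. Over $\CC$, and for the binary form of $\lambda$ over $\FF_2$, we obtain the exact order in $h$. Analogous estimates hold for Mahler equations in every base.
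\end{abstract}

\maketitle

\section{Introduction}

In \cite{Coons}, Coons studied the power series attached to the classical arithmetic functions, in particular
$$F(X)=\sum_{n\geq1}\lambda(n)X^n\qquad\text{and}\qquad B(X)=\sum_{n\geq1}\Omega(n)X^n\in\FF_2[[X]].$$
Here $\Omega(n)$ counts the prime factors of $n$ with multiplicity and $\lambda(n)=(-1)^{\Omega(n)}$, so $B$ is the encoding of $\lambda$ suited to characteristic $2$. A sequence $t$ is \emph{$k$--automatic} if there are only finitely many sequences of the form $(t(k^ln+r))_n$ with $0\leq r<k^l$. By Christol's theorem \cite{Chr}, a series in $\FF_p[[X]]$ is algebraic over $\FF_p(X)$ exactly when its coefficients are $p$--automatic.

\begin{theorem}[Coons \cite{Coons}]\label{coons}
There is no $k\geq2$ for which $\lambda$ is $k$--automatic. Consequently $F$ is transcendental over $\FF_p(X)$ for each odd prime $p$, and $B$ is transcendental over $\FF_2(X)$.
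\end{theorem}

Transcendence in characteristic $0$ was proved by Borwein and Coons \cite{BC}; see also \cite{Bez,BBC}. Since then, M\"ullner \cite{Mul} has shown that the M\"obius function is orthogonal to every automatic sequence, and Konieczny, Lema\'nczyk and M\"ullner \cite{KLM} have classified the multiplicative automatic sequences. Bell and Smertnig \cite{BS} have classified the Mahler series with multiplicative coefficients in characteristic $0$.

These results show that $F$ satisfies no equation of a given kind. We ask how nearly it can satisfy one. Write $\ord$ for the order of vanishing at $X=0$. For a field $K$, a series $G\in K[[X]]$ and integers $h,d\geq1$, put
$$W_K(G;h,d)=\sup\{\ord P(X,G):0\neq P\in K[X,Y],\ \deg_XP\leq h,\ \deg_YP\leq d\}.$$
Then $G$ is transcendental if and only if all these numbers are finite. Counting coefficients gives
\begin{equation}\label{lower}
W_K(G;h,d)\geq(h+1)(d+1)-1.
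\end{equation}

The closest earlier upper bound that we know of is due to Gr\"unberger and Winterhof \cite{GW}. They used $\lambda(2n)=-\lambda(n)$ to bound the linear complexity of the binary Liouville sequence, which is the case $d=1$ for $B$. We know of no earlier polynomial bound for $F$ in odd characteristic, or for $B$ in higher degree. Counting states of automata is poorly suited to the problem: the automaton supplied by Christol's theorem can have exponentially many states in terms of $h$ and $d$ (see \cite{Bri}), while $O(N)$ states suffice to produce $N$ terms of any sequence.

Our main result, proved in Section \ref{alg}, is the following improvement of Theorem \ref{coons}.

\begin{theorem}\label{main}
Let $p$ be an odd prime and $\varepsilon>0$. For all $h,d\geq1$,
\begin{align}
W_{\FF_p}(F;h,d)&\ll_p hd^2+h(\log 2h)^9,\label{m1}\\
W_{\FF_p}(F;h,d)&\ll_{p,\varepsilon} hd^2+h^{5/4+\varepsilon}.\label{m2}
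\end{align}
\end{theorem}

The bound \eqref{m1} rests on the zero--free half--plane proved in OpenAI's preprint \cite{QRH} (Theorem \ref{qrh} below). We record \eqref{m2} because it is independent of that work. By \eqref{lower} and \eqref{m1}, we have $W_{\FF_p}(F;h,d)=h^{1+o(1)}$ whenever $d=h^{o(1)}$.

In the remaining characteristics we need no analytic number theory, and the dependence on $h$ is best possible.

\begin{theorem}\label{two}
For all $h,d\geq1$ we have $W_{\FF_2}(B;h,d)\leq50(h+d)d^3$.
\end{theorem}

\begin{theorem}\label{zero}
For all $h,d\geq1$ we have $W_{\CC}(F;h,d)\ll hd^2$.
\end{theorem}

The \emph{expansion complexity} $E_N(G)$ of Diem \cite{Diem} is the least total degree of a nonzero $P$ with $\ord P(X,G)\geq N$. It is always $O(N^{1/2})$, and Theorem \ref{coons} says that it is unbounded for $F$ and $B$. Taking $h=d$ in \eqref{m2} and in Theorem \ref{two} gives a rate.

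\begin{corollary}
Over $\FF_p$ with $p$ odd, $E_N(F)\gg_pN^{1/3}$. Over $\FF_2$, $E_N(B)\gg N^{1/4}$.
\end{corollary}

In Section \ref{reg} we treat an arbitrary base $k$. The series of a $k$--automatic, or even $k$--regular, sequence satisfies a linear Mahler equation in base $k$ \cite{Bec}. The next theorem therefore strengthens the first assertion of Theorem \ref{coons}.

\begin{theorem}\label{mahler}
Let $k\geq2$ and $r,h\geq1$. If $A,P_0,\dots,P_r\in\CC[X]$ have degree at most $h$ and are not all zero, then
$$\ord\Big(A(X)+\sum_{i=0}^rP_i(X)F(X^{k^i})\Big)\ll_{k,r}
\begin{cases}h&\text{if $k$ is even},\\ h(\log2h)^9&\text{if $k$ is odd}.\end{cases}$$
\end{theorem}

Only the odd case uses \cite{QRH}; without it the proof gives $O_{k,r,\varepsilon}(h^{5/4+\varepsilon})$.

We expect \eqref{lower} to give the true order in both parameters, but we have not proved this.

\begin{conjecture}\label{conj}
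For every odd prime $p$ we have $W_{\FF_p}(F;h,d)\ll_phd$.
\end{conjecture}

\begin{remark}
We express multiplicativity at a prime $\ell$ through a sum over $\ell$th roots of unity, which is a familiar device in this subject (compare \cite{BS}). The first step of Proposition \ref{rigid} is modelled on the classical proof that algebraic Mahler functions in characteristic $0$ are rational \cite[Theorem 5.1.7]{Nis}. Lemma \ref{small} adapts Ankeny's argument \cite{Ank}.
\end{remark}

\section{Functional Equations and (non)Algebraicity}\label{alg}

The argument has three stages. An algebraic series $G$ very close to $F$ must satisfy one of the functional equations of $F$ exactly. This forces $G'$ to be rational, with degree bounded independently of $d$. Many more functional equations can then be transferred to $G'$, and its poles produce a Dirichlet character that agrees with $\lambda$ for too long.

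Throughout, $K$ is algebraically closed of characteristic $p\geq0$, and $\mathcal K$ is an algebraic closure of $K(X)$ containing the algebraic elements of $K((X))$. A polynomial has \emph{bidegree} $(h,d)$ if its degrees in $X$ and $Y$ are exactly $h$ and $d$.

The \emph{height} $H(a)$ of $a\in\mathcal K$ is the degree of its polar divisor in a finite extension $E\ni a$ of $K(X)$, divided by $[E:K(X)]$. This does not depend on $E$. We use the following standard properties.
\begin{itemize}
\item $H(a)=0$ if and only if $a\in K$. Also $H(ca)=H(a)$ for $c\in K^*$, and $H(a+a')\leq H(a)+H(a')$.
\item A root of an irreducible polynomial of bidegree $(h,d)$ has height $h/d$. In particular, the height of a rational function is its degree.
\item If $\sigma$ is a $K$--automorphism of $\mathcal K$ with $\sigma X=cX^\ell$, where $c\in K^*$ and $\ell\geq1$, then $H(\sigma a)=\ell H(a)$. The substitution $X\mapsto cX^\ell$ on algebraic Laurent series extends to such a $\sigma$.
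\end{itemize}
Since a function has as many zeros as poles, every nonzero algebraic $a\in K((X))$ satisfies Liouville's inequality
\begin{equation}\label{liou}
\ord a\leq[K(X,a):K(X)]\,H(a).
\end{equation}

\begin{lemma}\label{root}
Let $\Phi\in K[[X]]$, and let $P$ be irreducible of bidegree $(h,d)$ with $h,d\geq1$. If $\ord P(X,\Phi)\geq M>4hd$ for an integer $M$, then $P$ is separable in $Y$ and has a root $G\in K[[X]]$ with $\ord(\Phi-G)\geq M-2hd$.
\end{lemma}

\begin{proof}
Let $Q$ be a nonzero first partial derivative of $P$. It is coprime to $P$, so the ideal $(P,Q)$ contains a nonzero element of $K[X]$ of degree at most $2hd$: take the resultant in $Y$, or $Q$ itself if $Q\in K[X]$. Hence $\ord Q(X,\Phi)\leq2hd$.

If $P_Y=0$, then $P_X\neq0$ because $P$ is not a $p$th power. Differentiating $P(X,\Phi)$ then gives $\ord P_X(X,\Phi)\geq M-1>2hd$, a contradiction. So $P_Y\neq0$, and $e=\ord P_Y(X,\Phi)\leq2hd$. As $M>2e$, Hensel's lemma gives a root $G$ with $\ord(\Phi-G)\geq M-e$.
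\end{proof}

\begin{lemma}\label{section}
If $U=\sum u(n)X^n$ is rational and $\ell\neq p$ is prime, then $\sum u(\ell n)X^n$ is rational of height at most $H(U)$.
\end{lemma}

\begin{proof}
Write $U=A/Q$ in lowest terms, and multiply numerator and denominator by the product of the $Q(\zeta X)$ with $\zeta^\ell=1$, $\zeta\neq1$. Both now have degree at most $\ell H(U)$, and the denominator lies in $K[X^\ell]$. Keep the terms whose exponents are divisible by $\ell$, and replace $X^\ell$ by $X$.
\end{proof}

The next proposition is the central step.

\begin{proposition}\label{rigid}
Let $G\in K[[X]]$ be a root of an irreducible $P$ of bidegree $(h,d)$, separable in $Y$. Suppose that
\begin{equation}\label{fe}
\sum_{\zeta^\ell=1}G(\zeta X)=c\,G(X^\ell)+R(X)
\end{equation}
for some prime $\ell\neq p$, some $c\in K^*$ and some $R\in K(X)$. Then the roots of $P$ form a coset $G+V$ of a finite subgroup $V$ of $(K,+)$. In particular, $d=1$ if $p=0$. Moreover, $XG'(X)$ is rational, of height at most $2h$, with at most $h$ distinct poles in $K^*$.
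\end{proposition}

\begin{proof}
Let $\mathcal A\subset\mathcal K$ be the set of roots of $P$, let $\Gamma=\operatorname{Aut}(\mathcal K/K(X))$, and let $\sigma$ extend the substitution $X\mapsto X^\ell$. The roots of $P(X^\ell,Y)$ form the set $\sigma\mathcal A$. This polynomial is irreducible over $K(X)$. Indeed, an equation of smaller degree for $G(X^\ell)$ would give one for $G$, on separating the exponents of $X$ modulo $\ell$. Thus $\Gamma$ is transitive on both $\mathcal A$ and $\sigma\mathcal A$.

For $z\in K^*$, let $\Gamma_z$ be the set of $\gamma\in\Gamma$ that fix some place of $\mathcal K$ above $X=z$. It is closed under conjugation. It fixes all the roots of a separable polynomial if and only if that polynomial splits over $K((X-z))$. Transporting places by $\sigma$ shows that
\begin{equation}\label{transport}
\sigma^{-1}\Gamma_z\,\sigma\subseteq\Gamma_{z^\ell}.
\end{equation}
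Let $\mathcal B$ be the finite set of $z\in K^*$ for which $P$ does not split over $K((X-z))$. Both $\zeta X-\zeta z$ and $X^\ell-z^\ell$ are uniformizers at $z$. Hence $P(\zeta X,Y)$ splits at $z$ if and only if $\zeta z\notin\mathcal B$, and $P(X^\ell,Y)$ splits at $z$ if and only if $z^\ell\notin\mathcal B$.

\smallskip
\emph{Step 1: the map $z\mapsto z^\ell$ permutes $\mathcal B$.} Suppose that $\zeta z\notin\mathcal B$ for every $\ell$th root of unity $\zeta$. By \eqref{fe}, $\Gamma_z$ fixes $G(X^\ell)$, and therefore all its conjugates. So $z^\ell\notin\mathcal B$. Thus each element of $\mathcal B$ has an $\ell$th root in $\mathcal B$, and the claim follows because $\mathcal B$ is finite. In particular, if $z\in\mathcal B$ and $\zeta\neq1$, then $\zeta z\notin\mathcal B$.

\smallskip
\emph{Step 2: if $a\in\mathcal A$, $z\in K^*$ and $\gamma\in\Gamma_z$, then $\gamma a-a\in K$.} There are finitely many such differences. If some are nonconstant, let $\delta=\gamma a-a$ be a nonconstant one of least height. Then $z\in\mathcal B$, so by Step 1, $\gamma$ fixes all the roots of $P(\zeta X,Y)$ for each $\zeta\neq1$. Choose $\rho\in\Gamma$ with $\rho G=a$, and write $\rho\sigma G=\sigma a'$ with $a'\in\mathcal A$. Applying $\gamma\rho-\rho$ to \eqref{fe} gives
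$$\delta=c(\gamma\sigma a'-\sigma a')=c\,\sigma\delta',\qquad\text{where }\delta'=(\sigma^{-1}\gamma\sigma)a'-a'.$$
By \eqref{transport}, $\delta'$ is a difference of the same kind. But $H(\delta')=H(\delta)/\ell$, which contradicts the choice of $\delta$.

\smallskip
\emph{Step 3: the splitting field $E$ of $P$ is tamely ramified above $0$ and $\infty$.} We may assume $p>0$. Let $T$ be $X$ or $1/X$, and let $I^u$ denote the upper ramification groups of $K((T))$; see \cite[Chapter IV]{Ser}. For a separable polynomial $Q$, let $s(Q)<\infty$ be the infimum of the $u>0$ for which $I^u$ fixes every root of $Q$. The splitting field of $Q$ is tame exactly when $s(Q)=0$.

Clearly $s(P(\zeta X,Y))=s(P)$. The extension $K((T))/K((T^\ell))$ is tame and totally ramified, so its Herbrand function is $\psi(u)=\ell u$ for $u\geq0$. This gives $s(P(X^\ell,Y))=\ell s(P)$. By \eqref{fe} and its conjugates, every root of $P(X^\ell,Y)$ lies in the compositum of the splitting fields of the $P(\zeta X,Y)$. Hence $\ell s(P)\leq s(P)$, and so $s(P)=0$.

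\smallskip
\emph{Step 4: conclusion.} Let $\mathcal N$ be the normal subgroup of $\operatorname{Gal}(E/K(X))$ generated by the images of all the $\Gamma_z$, and let $E_0$ be its fixed field. Then $E_0/K(X)$ is tame, and unramified outside $0$ and $\infty$. If $E_0$ has genus $g_0$, with $r_0$ places above $0$ and $r_\infty$ above $\infty$, then the Riemann--Hurwitz formula reads $2g_0-2=-r_0-r_\infty$. So $r_0=1$, and $E_0$ is totally ramified above $0$.

On the other hand, $K(X,G)\subset K((X))$ has an unramified place above $0$. Therefore $E_0\cap K(X,G)=K(X)$. Since $\mathcal N$ is normal, it follows that $\mathcal N$ is transitive on $\mathcal A$. By Step 2, $\mathcal A=G+V$ with $V\subset K$. The set $V$ is a group, being the image of the homomorphism $\gamma\mapsto\gamma G-G$.

The polynomial $L(Y)=\prod_{v\in V}(Y-v)$ is additive, and its derivative is a nonzero constant $\kappa$. The element $L(G)$ is Galois invariant, say $L(G)=Q_1/Q_0$ with coprime $Q_0,Q_1\in K[X]$. Then $P$ is a constant multiple of $Q_0L(Y)-Q_1$, so $Q_0$ and $Q_1$ have degree at most $h$. The last assertion follows from
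$$XG'=\frac{X(Q_1'Q_0-Q_1Q_0')}{\kappa\,Q_0^2}.\qedhere$$
\end{proof}

We can now show that, for any completely multiplicative sequence of signs, a very good algebraic approximation produces a Dirichlet character. Let $S(y)$ be the set of positive integers composed of primes $\ell\leq y$ with $\ell\neq p$.

\begin{theorem}\label{char}
Let $p$ be odd, $K=\overline{\FF}_p$ and $y\geq2$. Let $f:\mathbb N\to\{-1,1\}$ be completely multiplicative, and put $\Phi=\sum_{n\geq1}f(n)X^n$. Suppose that $P$ is irreducible of bidegree $(h,d)$ with $h,d\geq1$, and that
$$\ord P(X,\Phi)>6hd^2+4hy.$$
Then there are an integer $b\geq1$ and a Dirichlet character $\chi$ modulo $bp$ such that $\chi=f$ on $S(y)$, and
\begin{equation}\label{count}
\#\{a\in S(y):a\leq b\}\leq h.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{root} gives a root $G=\sum g(n)X^n$ of $P$ with $G\equiv\Phi\pmod{X^N}$ for some $N>4hd^2+4hy$. Since $f(2n)=f(2)f(n)$, the series
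$$\Delta=G(X)+G(-X)-2f(2)G(X^2)$$
has order at least $N$. Its degree over $K(X)$ is at most $d^3$, and its height is at most $4h/d$. By \eqref{liou}, $\Delta=0$. Proposition \ref{rigid} now shows that
$$U=XG'=\sum_{n\geq1}u(n)X^n,\qquad u(n)=ng(n),$$
is rational of height at most $2h$, and that its set $Z$ of poles in $K^*$ has at most $h$ elements.

Let $\ell\in S(y)$ be prime. The series $\sum(u(\ell n)-\ell f(\ell)u(n))X^n$ has order at least $N/\ell>4h$. By Lemma \ref{section} it is rational of height at most $4h$, so it vanishes. Equivalently,
\begin{equation}\label{Ufe}
\sum_{\zeta^\ell=1}U(\zeta X)=\ell^2f(\ell)\,U(X^\ell).
\end{equation}
Taking $\ell=2$ gives $u(2^j)=(2f(2))^j\neq0$ for all $j$. Hence $U$ is not a polynomial, and $Z\neq\emptyset$.

By \eqref{Ufe}, each element of $Z$ has an $\ell$th root in $Z$, so $z\mapsto z^\ell$ permutes $Z$. Thus at a point $z\in Z$, only the term $\zeta=1$ on the left of \eqref{Ufe} has a pole. Write the leading term of $U$ at $z$ as $\alpha_z(1-X/z)^{-m_z}$. Comparing leading terms in \eqref{Ufe} gives
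$$m_{z^\ell}=m_z,\qquad\alpha_{z^\ell}=f(\ell)\,\ell^{m_z-2}\alpha_z.$$

Fix $z\in Z$, and let $b$ be its order in $\overline{\FF}_p^{\,*}$. Every prime $\ell\in S(y)$ is coprime to $b$, since $z$ is periodic under $w\mapsto w^\ell$. For all $a\in S(y)$ we have
$$z^a\in Z,\qquad\alpha_{z^a}=f(a)\,a^{m_z-2}\alpha_z.$$
The first relation gives \eqref{count}. Since $p$ is odd, the second shows that $f(a)$ depends only on $a$ modulo $bp$, for $a\in S(y)$. The image of $S(y)$ in $(\ZZ/bp\ZZ)^*$ is a subgroup, and $f$ defines a character of it. Any extension of this character to the whole group serves as $\chi$.
\end{proof}

To apply this to $\lambda$, we need to know that a character cannot equal $-1$ at all small primes. We use the following two results.

\begin{theorem}[OpenAI {\cite[Theorem 1.1]{QRH}}]\label{qrh}
No Dirichlet $L$--function has a zero with $\Re s>7/8$.
\end{theorem}

\begin{theorem}[Pollack {\cite[Theorems 1.1 and 1.3]{Pol}}]\label{pol}
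Let $\varepsilon>0$, let $q$ be sufficiently large in terms of $\varepsilon$, and let $\chi$ be a nonprincipal character modulo $q$. Then $\chi(\ell)\notin\{0,1\}$ for some prime $\ell\leq q^{1/(4\sqrt e)+\varepsilon}$. If $\chi$ is quadratic, then $\chi(\ell)=1$ for some prime $\ell\leq q^{1/4+\varepsilon}$.
\end{theorem}

The two exponents go back to Burgess and Norton, and to Linnik and A.~I.~Vinogradov, respectively.

\begin{lemma}\label{small}
Let $\chi$ be a character modulo $q$, and let $\ell(\chi)$ be the least prime $\ell\nmid q$ with $\chi(\ell)\neq-1$. Then
$$\textup{(i)}\quad\ell(\chi)\ll(\log2q)^{17/2},\qquad\qquad\textup{(ii)}\quad\ell(\chi)\ll_\varepsilon q^{1/4+\varepsilon}.$$
The proof of \textup{(ii)} does not use Theorem \ref{qrh}.
\end{lemma}

\begin{proof}
(i) Since $15/17>7/8$, Theorem \ref{qrh} and the usual partial fraction formula give $(L'/L)(s,\chi)\ll\log(q(|\Im s|+2))$ on the line $\Re s=15/17$. Moving the integral of $-(L'/L)(s,\chi)\,x^s/(s(s+1))$ to this line, we get
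$$\sum_{n\leq x}\Lambda(n)\chi(n)\Big(1-\frac nx\Big)=\frac{\delta x}2+O\big(x^{15/17}\log2q\big),$$
where $\delta=1$ if $\chi$ is principal and $\delta=0$ otherwise. If $x<\ell(\chi)$, the left side is $-(\frac12+o(1))x+O(\log2q)$ by the Prime Number Theorem. Hence $x^{2/17}\ll\log2q$.

(ii) For bounded $q$, take a prime $\ell\equiv1\pmod q$. If $\chi$ is principal, take the least prime not dividing $q$, which is $O(\log2q)$. If $\chi$ is quadratic, use the second part of Theorem \ref{pol}. Otherwise apply the first part to $\chi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\varepsilon<1/4$. Put $y=C(\log2h)^9$ for \eqref{m1} and $y=Ch^{1/4+\varepsilon}$ for \eqref{m2}, where $C$ is large in terms of $p$ (and of $\varepsilon$ in the second case). We first show that no character $\chi$ modulo $bp$, with $b$ satisfying \eqref{count}, agrees with $\lambda$ on $S(y)$. Such a character would have $\ell(\chi)>y$.

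In the first case let $j=\lceil\log_22h\rceil$. There are at least $j$ primes in $S(y)$, and their products give $2^j>h$ elements of $S(y)$ not exceeding $y^j$. So $b<y^j$ by \eqref{count}. Lemma \ref{small}(i) gives
$$\ell(\chi)\ll_p(\log2h)^{17/2}(\log y)^{17/2}\ll(y/C)^{17/18}\,y^{1/18}=C^{-17/18}y,$$
a contradiction for large $C$.

In the second case consider the products of four distinct primes of $S(y)$, each at most $y^{1-\varepsilon}$. Their number is $\gg y^{4-4\varepsilon}/(\log y)^4$. This exceeds $h$ for large $C$, because $(1+4\varepsilon)(1-\varepsilon)>1$. So $b<y^{4-4\varepsilon}$. Lemma \ref{small}(ii) gives
$$\ell(\chi)\ll_\varepsilon(bp)^{(1+\varepsilon)/4}\ll_py^{1-\varepsilon^2},$$
again a contradiction for large $C$.

Now let $P\neq0$ have degrees at most $h$ and $d$. Factor it over $\overline{\FF}_p$ into irreducible polynomials $P_i$ of bidegrees $(h_i,d_i)$. A factor $X-c$ or $Y-c$ contributes at most $1$ to $\ord P(X,F)$. By Theorem \ref{char} and what we have just shown, every other factor contributes at most $6h_id_i^2+4h_iy$. Summing gives
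$$\ord P(X,F)\leq6hd^2+4hy+h+d.\qedhere$$
\end{proof}

In characteristic $2$ the functional equations are inhomogeneous, and three primes suffice.

\begin{proof}[Proof of Theorem \ref{two}]
Factor $P$ over $K=\overline{\FF}_2$. A factor $X-c$ or $Y-c$ contributes at most $2$ to $\ord P(X,B)$. It is therefore enough to treat an irreducible $P$ of bidegree $(h,d)$ with $h,d\geq1$.

Suppose that $\ord P(X,B)>50(h+d)d^3$. Lemma \ref{root} gives a root $G=\sum g(n)X^n$ with $G\equiv B\pmod{X^N}$ and $N>48(h+d)d^3$. Since $\Omega(3n)=\Omega(n)+1$, the series
$$\sum_{\zeta^3=1}G(\zeta X)-G(X^3)-\frac{X^3}{1-X^3}$$
has order at least $N$. Its degree is at most $d^4$ and its height is at most $6h/d+3$, so it vanishes by \eqref{liou}. By Proposition \ref{rigid}, $XG'=\sum u(n)X^n$ is rational of height at most $2h$.

For $\ell\in\{3,5,7\}$, the series $\sum(u(\ell n)-u(n)-n)X^n$ has order at least $N/7>4h+2$. By Lemma \ref{section} it is rational of height at most $4h+2$, so it too vanishes. Hence
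$$u(\ell n)=u(n)+1\qquad(n\text{ odd},\ \ell=3,5,7).$$

A rational series over $\overline{\FF}_2$ has eventually periodic coefficients. Let $2^jb$ be an eventual period of $u$, with $b$ odd and $j\geq3$. Define $\phi:(\ZZ/2^j\ZZ)^*\to K$ by $\phi(n)=u(bn)$, using any large representative $n$. Then $\phi(\ell n)=\phi(n)+1$ for $\ell=3,5,7$. As $3$ and $5$ generate $(\ZZ/2^j\ZZ)^*$, we have $\phi(a^2)=\phi(1)$ for every $a$. But $105=3\cdot5\cdot7$ is congruent to $1$ modulo $8$, so it is a square, while $\phi(105)=\phi(1)+1$. This is a contradiction.
\end{proof}

\section{Functional Equations and (non)Regularity}\label{reg}

We now pass to an arbitrary base $k$. Multiplicativity converts an approximate Mahler equation in base $k$ into one in a prime base $p\mid k$. Modulo $p$, this becomes an approximate algebraic equation.

\begin{proof}[Proof of Theorem \ref{mahler}]
Implied constants may depend on $k$ and $r$. Write $F_a=F(X^a)$, and suppose that
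\begin{equation}\label{approx}
A+\sum_{i=0}^rP_iF_{k^i}\equiv0\pmod{X^M}.
\end{equation}
We must bound $M$. The congruence is a linear system over $\QQ$ in the coefficients of $A$ and the $P_i$, so we may take these coefficients to be rational.

If all the $P_i$ vanish, then $M\leq h$. Otherwise let $i$ be least with $P_i\neq0$. Apply the operator $\sum c_nX^n\mapsto\sum c_{k^in+s}X^n$, with $0\leq s<k^i$ chosen so that the image of $P_i$ is nonzero. This gives a congruence of the same form with $P_0\neq0$, and with $M$ replaced by an integer that is at least $M/k^r-1$. So we may assume $P_0\neq0$.

Put $q=k^{r+1}$. Call a series \emph{reduced} if it is congruent modulo $X^M$ to a linear combination of the $r+1$ series
\begin{equation}\label{basis}
1,\ F_{k^{r+1}},\ \dots,\ F_{k^{2r}}\in\QQ[[X^q]]
\end{equation}
whose coefficients are polynomials of degree $O(h)$. Let $D_j=\prod_{i=j}^rP_0(X^{k^i})$. Substituting $X^{k^j}$ for $X$ in \eqref{approx}, we see successively for $j=r,r-1,\dots,0$ that $D_jF_{k^j}$ is reduced. Hence $DF$ is reduced, where
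$$D=\prod_{\zeta^q=1}D_0(\zeta X)\in\QQ[X^q]$$
is nonzero and has degree $O(h)$.

Let $p$ be the least prime factor of $k$, and let $a=p^i$ with $0\leq i\leq r+1$, so that $a\mid q$. Discarding the terms with exponent not divisible by $a$ commutes with multiplication by series in $X^q$, and it sends $F$ to $\lambda(a)F_a$. So the $r+2$ series $DF_{p^i}$ are all reduced. Their coefficient vectors with respect to \eqref{basis} lie in $\QQ[X]^{r+1}$. By Cramer's rule, these vectors satisfy a nontrivial linear relation with coefficients $Q_i\in\ZZ[X]$ of degree $O(h)$. Therefore
\begin{equation}\label{prime}
\ord\sum_{i=0}^{r+1}Q_i(X)F(X^{p^i})\geq M-O(h).
\end{equation}

Suppose first that $p$ is odd. Divide by the greatest common divisor of all the coefficients of the $Q_i$, and reduce modulo $p$. Since $F(X^{p^i})=F^{p^i}$ over $\FF_p$, we obtain
$$M\leq W_{\FF_p}(F;O(h),p^{r+1})+O(h),$$
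and Theorem \ref{main} applies.

Suppose next that $p=2$. Write $F=X/(1-X)-2\widetilde B$, where $\widetilde B\in\ZZ[[X]]$ reduces to $B$ modulo $2$. Multiplying the sum in \eqref{prime} by $1-X^{2^{r+1}}$ gives a nontrivial linear form in $1$ and the $\widetilde B(X^{2^i})$, with coefficients in $\ZZ[X]$ of degree $O(h)$. Again divide by the greatest common divisor of the coefficients, and reduce modulo $2$. We obtain
$$M\leq W_{\FF_2}(B;O(h),2^{r+1})+O(h),$$
and Theorem \ref{two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
As before, it is enough to treat an irreducible $P\in\CC[X,Y]$ of bidegree $(h,d)$ with $h,d\geq1$. Suppose that $\ord P(X,F)>6hd^2$. Exactly as in the proof of Theorem \ref{char}, Lemma \ref{root} and \eqref{liou} give a root $G$ of $P$ with $G(X)+G(-X)=-2G(X^2)$. Proposition \ref{rigid} then forces $d=1$. In that case $\ord P(X,F)\ll h$ by Theorem \ref{mahler} with $k=2$ and $r=1$.
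\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} falls short of Conjecture \ref{conj} in two ways, and each loss occurs at a single point of the proof.

The extra factor $d$ comes from applying \eqref{liou} to $G(X)+G(-X)+2G(X^2)$. This series can have degree $d^3$, although $G$ depends on only $O(hd)$ parameters. Any better zero estimate for it would improve the term $hd^2$ directly, since the rest of the argument costs only $O(hd+hy)$.

The logarithm comes from the need to exclude characters. For every fixed $y$ there are quadratic characters equal to $-1$ at all primes up to $y$. Their series are rational and satisfy the same functional equations as $F$ at those primes. So in odd characteristic no fixed finite set of these equations is contradictory by itself, in contrast with the proof of Theorem \ref{two}.

\end{document}
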